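\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ehr}{\mathrm{ehr}}

\title{Slices and Discrete Equidecomposability of Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question from Ehrhart theory, Turner and Wu found rational triangles that have the same Ehrhart quasi-polynomial but cannot be cut into finitely many rational simplices matched by affine unimodular maps. We give a short proof of their theorem. We slice a polygon by a moving line and record the jumps in the length of the slice. Since length is additive, suitable sums of these jumps are invariants, and one of them separates the triangles. The proof also applies to irrational simplices, a case that Turner and Wu left open. We close with a short derivation of their infinite equidecomposability relation.
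\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

We begin with the two notions of equivalence that this paper compares. We then state the results, relate the proof to earlier work, and outline the remaining sections.

\subsection{Ehrhart Theory}

The \emph{Ehrhart function} of a polygon $P \subset \R^2$ is
\[
\ehr_P(t) := |tP \cap \Z^2|, \qquad t = 1, 2, 3, \ldots.
\]
It is a quasi-polynomial when $P$ is \emph{rational}, that is, when the vertices of $P$ have rational coordinates \cite{ehrhart}. Polygons with the same Ehrhart function are called \emph{Ehrhart equivalent}.

\subsection{Discrete Equidecomposability}

Let $G$ be the group of maps $p \mapsto Up + v$ with $U \in GL_2(\Z)$ and $v \in \Z^2$. An \emph{open simplex} is a point, a segment without its endpoints, or the interior of a triangle. The following definition is taken from \cite{haase}, where it is credited to Kantor \cite{kantor}.

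\begin{definition}[discrete equidecomposability]
\label{def:equi}
Sets $P, Q \subset \R^2$ are \emph{discretely equidecomposable} if
\[
P = \bigsqcup_{i=1}^r S_i \quad \text{and} \quad Q = \bigsqcup_{i=1}^r g_i(S_i)
\]
for some open simplices $S_1, \ldots, S_r$ and some $g_1, \ldots, g_r \in G$.
\end{definition}

We add the word \emph{rationally} if the $S_i$ are required to have rational vertices, and the word \emph{infinitely} if countably many $S_i$ are allowed.

\subsection{Results}

Discretely equidecomposable polygons are Ehrhart equivalent. Haase and McAllister asked about the converse.

\begin{question}
\label{que:ehr}
Must two rational polytopes with the same Ehrhart function be discretely equidecomposable?\footnote{This is Question 4.1 of \cite{haase}. For polytopes with integer vertices, a positive answer is given in \cite{erbe} in dimension $3$ and in the recent preprint \cite{liu} in all dimensions.}
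\end{question}

Turner and Wu \cite{turnerwu} showed that the answer is negative for polygons when the pieces are required to be rational. We use their triangles. Fix a positive integer $d$, and for $a \in \Z$ let
\begin{equation}
\label{eqn:triangle}
T_a := \left\{ (x,y) \in \R^2 \;:\; y \le \tfrac{1}{d}, \quad x \le \tfrac{a}{d}, \quad -x-y \le -\tfrac{a}{d} \right\}.
\end{equation}
The vertices of $T_a$ are $(\frac{a}{d},0)$, $(\frac{a}{d},\frac{1}{d})$ and $(\frac{a-1}{d},\frac{1}{d})$.

\begin{theorem}[Main Result 1]
\label{thm:main1}
Let $a$ and $b$ be relatively prime to $d$, with $a \not\equiv \pm b \pmod d$. Then $T_a$ and $T_b$ are Ehrhart equivalent but not discretely equidecomposable, even if irrational simplices are allowed.
\end{theorem}

\begin{theorem}[Main Result 2]
\label{thm:main2}
Let $a, b \in \Z$. Delete from each of $T_a$ and $T_b$ either one of its two non-horizontal closed edges. The two remaining sets are infinitely rationally discretely equidecomposable.
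\end{theorem}

Taking $(a,b) = (1,2)$ for all odd $d \ge 5$ gives an infinite family of pairs to which both theorems apply. Thus we recover both main results of \cite{turnerwu}, whose ``similar neighbors'' are the case $b = a+1$.\footnote{Numbering and descriptions of proofs in \cite{turnerwu} refer to the arXiv version.}

The argument in \cite{turnerwu} rests on a \emph{weight} attached to the boundary of a polygon. To show that the weight is an invariant, the authors refine the given decomposition to triangulations in a finer lattice, treat a signed and an unsigned weight by separate counting arguments, recombine the two, and descend to the original lattice. Our invariant is the same weight up to normalization (see Corollary \ref{cor:weight}). What is new is its definition through slices, which applies directly to pieces of every dimension and makes all of those steps unnecessary.

The definition has several precedents. Summing edge lengths over an orbit of lines is the idea of Hadwiger and Glur \cite{hadwiger}, adapted to subgroups of translations in \cite{grepstad, lev}. Those invariants subtract the edges facing one way from the edges facing the other. We count one side only, as in McMullen's frame functionals \cite{mcmullen}. Freyer and Hofst\"atter \cite{freyer} use one-sided jumps of a lattice point count to detect facets in a different problem. Finally, Erbe, Haase and Santos \cite{erbe} answer Question \ref{que:ehr} in dimension $1$ by counting the points of an interval that lie in one orbit. In the plane, such counts of rational points are determined by the Ehrhart function \cite{conditions}, so we use an orbit of lines instead.

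\subsection{Outline}

\begin{remark}
From now on, \emph{equidecomposable} means discretely equidecomposable as in Definition \ref{def:equi}. None of the proofs below relies on a cited result.
\end{remark}

\begin{itemize}
\item Section \ref{sec:drop} defines the invariant and proves Main Result 1. It then recovers the weight of \cite{turnerwu}, which is not needed for the main results.
\item Section \ref{sec:infinite} proves Main Result 2.
\item Section \ref{sec:questions} lists two questions.
\end{itemize}

\section{The Total Drop is an Invariant for Equidecomposability}
\label{sec:drop}

In this section we attach a number $D_c(P)$ to a polygon $P$ and a real number $c$. We show that it is preserved by cutting and pasting, and then evaluate it on the triangles $T_a$.

\subsection{Definitions and Motivation}

A vector in $\Z^2$ is \emph{primitive} if its coordinates are relatively prime. All lengths below are \emph{lattice lengths}: on a line with a primitive direction vector, that vector is the unit of length. Elements of $G$ preserve these lengths, because $GL_2(\Z)$ permutes the primitive vectors.

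\begin{definition}[total drop]
\label{def:drop}
Let $X$ be a finite disjoint union of open simplices. For $u \in \Z^2$ primitive and $s \in \R$, let $\ell_X(u,s)$ be the length of the slice $\{p \in X : u \cdot p = s\}$. The \emph{drop} of $X$ at $(u,s)$ and the \emph{total drop} of $X$ at $c \in \R$ are
\[
\delta_X(u,s) := \ell_X(u,s) - \lim_{\varepsilon \downarrow 0} \ell_X(u,s+\varepsilon),
\qquad
D_c(X) := \sum_{u \text{ primitive}} \ \sum_{s \in c + \Z} \delta_X(u,s).
\]
\end{definition}

Informally, a drop occurs when a moving line falls off an edge. The next lemma makes this precise.

\begin{lemma}[drops of a simplex]
\label{lem:simplex}
If $X$ is a closed triangle or an open simplex, the limits above exist and at most three drops of $X$ are nonzero. For a closed triangle, $\delta_X(u,s)$ is the length of the edge on the line $u \cdot p = s$ with outer normal $u$, or $0$ if there is no such edge.
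\end{lemma}

\begin{proof}
Let $X$ be a closed triangle, fix $u$, and let $[m,M]$ be the range of $u \cdot p$ on $X$. The function $s \mapsto \ell_X(u,s)$ is continuous on $[m,M]$ and zero outside it. So the only possible drop is at $s = M$, where it equals the length of the slice. That slice is either a vertex or an edge with outer normal $u$.

The interior of $X$ has the same slice lengths, except that they are $0$ at $m$ and $M$. Its only possible drop is therefore at $s = m$, and this drop is nonzero only if $u$ is the inner normal of an edge.

For an open segment, $\ell_X(u,s) = 0$ unless the line $u \cdot p = s$ contains the segment, which happens for at most two pairs $(u,s)$. For a point, $\ell_X = 0$.
\end{proof}

\subsection{\texorpdfstring{$D_c$}{Dc} is an Invariant}

\begin{theorem}[invariance of the total drop]
\label{thm:invariant}
The total drop is well defined. If $P$ and $Q$ are equidecomposable, then $D_c(P) = D_c(Q)$ for all $c \in \R$.
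\end{theorem}

\begin{proof}
If $X$ is the disjoint union of open simplices $S_1, \ldots, S_r$, then $\ell_X = \sum_i \ell_{S_i}$ because length is additive. By Lemma \ref{lem:simplex}, the drops of $X$ exist, only finitely many are nonzero, and
\[
D_c(X) = D_c(S_1) + \cdots + D_c(S_r).
\]
It remains to show that $D_c(g(S)) = D_c(S)$ for an open simplex $S$ and a map $g(p) = Up + v$ in $G$. Since $u \cdot g(p) = (U^{\mathrm{T}}u) \cdot p + u \cdot v$ and $g$ preserves length, we have
\[
\ell_{g(S)}(u,s) = \ell_S(U^{\mathrm{T}}u, \, s - u \cdot v),
\]
and hence the same identity for $\delta$. The substitution $(u,s) \mapsto (U^{\mathrm{T}}u, \, s - u \cdot v)$ permutes the pairs with $u$ primitive and $s \in c + \Z$, so it only reorders the sum that defines $D_c$.
\end{proof}

\subsection{Ehrhart Equivalence Does not Imply Equidecomposability}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
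We count the lattice points of $tT_a$ by rows. For each integer $y$ with $0 \le y \le t/d$, the row at height $y$ is the interval $[\frac{ta}{d} - y, \frac{ta}{d}]$. As $\gcd(a,d) = 1$, it contains $y+1$ integers if $d \mid t$, and $y$ integers otherwise. This count does not involve $a$, so $\ehr_{T_a} = \ehr_{T_b}$.

Each edge of $T_a$ has length $\frac{1}{d}$, and the three inequalities in \eqref{eqn:triangle} have the form $u \cdot p \le s$ with $u$ primitive. By Lemma \ref{lem:simplex}, $T_a$ has exactly three nonzero drops. Each equals $\frac{1}{d}$, and they occur at
\[
s = \tfrac{1}{d}, \qquad s = \tfrac{a}{d}, \qquad s = -\tfrac{a}{d}.
\]
The same holds for $T_b$ with $b$ in place of $a$. Take $c = \frac{a}{d}$. The first drop contributes equally to $D_c(T_a)$ and $D_c(T_b)$. The second drop of $T_a$ contributes to $D_c(T_a)$, but neither the second nor the third drop of $T_b$ contributes to $D_c(T_b)$, because $a \not\equiv \pm b \pmod d$. Hence $D_c(T_a) > D_c(T_b)$, and by Theorem \ref{thm:invariant} the triangles are not equidecomposable.
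\end{proof}

\begin{example}
\normalfont
For $d = 5$, the triangles $T_1$ and $T_2$ are those called $T_{(1,2)}$ and $T_{(1,4)}$ in \cite{turnerwu}. The drops of $T_1$ occur at $s = \frac15, \frac15, -\frac15$, and those of $T_2$ at $s = \frac15, \frac25, -\frac25$. Thus $D_{1/5}(T_1) = \frac25$, while $D_{1/5}(T_2) = \frac15$.
\end{example}

\subsection{Weight of a Rational Polygon}

Theorem \ref{thm:invariant} also contains the general invariance theorem of Turner and Wu \cite[Theorem 3.16]{turnerwu}. Let $P$ be a polygon, not necessarily convex or connected, with vertices in $\frac1d \Z^2$. Orient its boundary so that $P$ lies on the left, and cut the boundary at every point of $\frac1d \Z^2$. The \emph{weight} $W_d(P)$ is the multiset of residues $\det(dp, dq) \bmod d$, one for each resulting segment $p \to q$.

\begin{corollary}
\label{cor:weight}
The residue $w$ occurs in $W_d(P)$ exactly $d \cdot D_{w/d}(P)$ times. Hence equidecomposable polygons with vertices in $\frac1d \Z^2$ have the same weight.
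\end{corollary}

\begin{proof}
Fix $(u,s)$, let $L$ be the line $u \cdot p = s$, and let $\mathbf{1}_P$ be the indicator function of $P$. For $p \in L$, consider the limit of $\mathbf{1}_P(p) - \mathbf{1}_P(p + \varepsilon u)$ as $\varepsilon \downarrow 0$. It is $0$ if $p \notin \partial P$. If $p$ is interior to an edge contained in $L$, it is $1$ when $u$ points out of $P$ and $0$ when $u$ points in. This accounts for all but finitely many points of $L$. Integrating along $L$ and using dominated convergence, we find that $\delta_P(u,s)$ is the total length of the edges in $L$ with outer normal $u$.

Each boundary segment $p \to q$ has length $\frac1d$. Its primitive outer normal $u$ is the clockwise quarter turn of $d(q-p)$, so
\[
\det(dp, dq) = \det\bigl(dp, \, d(q-p)\bigr) = d \, (u \cdot p).
\]
Thus the segment contributes $\frac1d$ to $D_{w/d}(P)$ if its residue is $w$, and nothing otherwise. The last claim follows from Theorem \ref{thm:invariant}.
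\end{proof}

\section{An Infinite Equidecomposability Relation}
\label{sec:infinite}

As in \cite{turnerwu}, we paste with powers of the shear $U(x,y) = (x+y, y)$. The pieces need not be listed, because the two sets are fundamental domains for the same group action.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $A \subset T_a$ and $B \subset T_b$ be the two remaining sets. Both lie in the strip $0 < y \le \frac1d$. Each meets the horizontal line at height $y$ of this strip in a half-open interval of length $y$, and $U$ translates that line by $y$. So every $U$-orbit in the strip has exactly one point in $A$ and exactly one in $B$. Setting $A_n := A \cap U^{-n}(B)$, we obtain
\[
A = \bigsqcup_{n \in \Z} A_n \quad \text{and} \quad B = \bigsqcup_{n \in \Z} U^n(A_n).
\]
Each $A_n$ is bounded and is defined by finitely many strict or weak rational linear inequalities, so it is a rational polytope with some faces removed. Triangulating that polytope splits $A_n$ into finitely many rational open simplices. We map each of them by $U^n \in G$.
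\end{proof}

\section{Further Questions}
\label{sec:questions}

We end with two questions that the total drop does not settle.

\begin{enumerate}
\item The criterion for rational equidecomposability in \cite{conditions} includes a condition on the two-dimensional pieces, stated in terms of a family of dynamical systems. Can that condition be replaced by explicit additive invariants like $D_c$?

\smallskip

\item Turner and Wu \cite{turnerwu} ask what happens to the closed triangles when infinitely many pieces are allowed. The proof of Theorem \ref{thm:invariant} passes a limit through a finite sum, so it does not apply there. Are $T_a$ and $T_b$ in Theorem \ref{thm:main1} infinitely rationally equidecomposable with no edge deleted?
\end{enumerate}

\begin{thebibliography}{EHS19}

\bibitem[Ehr62]{ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

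\bibitem[EHS19]{erbe}
J.~Erbe, C.~Haase and F.~Santos, \emph{Ehrhart-equivalent $3$-polytopes are equidecomposable}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1807.09485.

\bibitem[FH26]{freyer}
A.~Freyer and G.~C.~Hofst\"atter, \emph{Counting lattice points in translations: uniqueness and existence results}, arXiv:2610.26523 (2026).

\bibitem[GL15]{grepstad}
S.~Grepstad and N.~Lev, \emph{Sets of bounded discrepancy for multi-dimensional irrational rotation}, Geom. Funct. Anal. \textbf{25} (2015), 87--133; arXiv:1404.0165.

\bibitem[HG51]{hadwiger}
H.~Hadwiger and P.~Glur, \emph{Zerlegungsgleichheit ebener Polygone}, Elem. Math. \textbf{6} (1951), 97--106.

\bibitem[HM08]{haase}
C.~Haase and T.~B.~McAllister, \emph{Quasi-period collapse and $GL_n(\Z)$-scissors congruence in rational polytopes}, Contemp. Math. \textbf{452} (2008), 115--122; arXiv:0709.4070.

\bibitem[Kan98]{kantor}
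J.-M.~Kantor, \emph{Triangulations of integral polytopes and Ehrhart polynomials}, Beitr\"age Algebra Geom. \textbf{39} (1998), 205--218.

\bibitem[LL19]{lev}
N.~Lev and B.~Liu, \emph{Multi-tiling and equidecomposability of polytopes by lattice translates}, Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1804.09920.

\bibitem[LTT26]{liu}
F.~Liu, J.~Tang and S.~Tao, \emph{Ehrhart-equivalent lattice polytopes are $GL_d(\Z)$-equidecomposable}, arXiv:2612.05174 (2026).

\bibitem[McM89]{mcmullen}
P.~McMullen, \emph{The polytope algebra}, Adv. Math. \textbf{78} (1989), 76--130.

\bibitem[TW14]{conditions}
P.~Turner and Y.~Wu, \emph{Conditions for discrete equidecomposability of polygons}, arXiv:1412.0191 (2014).

\bibitem[TW21]{turnerwu}
P.~Turner and Y.~Wu, \emph{Discrete equidecomposability and Ehrhart theory of polygons}, Discrete Comput. Geom. \textbf{65} (2021), 90--115; arXiv:1412.0196.

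\end{thebibliography}

\end{document}
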